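\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

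\title[Bound Wigner Negativity of Lossy Bosonic States]
{Bound Wigner Negativity of Lossy Bosonic States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Gaussian operations cannot distill any non-Gaussian pure state from
states that have suffered photon loss, however small. The number of copies is
unlimited, and squeezing, Gaussian measurements, feed-forward and post-selection
are allowed. Thus negativity of the Wigner function does not imply distillability
for bosonic modes, and there is no positive loss threshold for magic state
distillation at the level of the modes. The bound for single photons is sharp:
from sources of efficiency $\eta\geq 1/2$ no Gaussian protocol produces a photon
with fidelity greater than $\eta$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the distillation of non-Gaussian states of bosonic
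modes (\cite{LB}, \cite{GKP}, \cite{TZ}, \cite{AGPF}). The operations that are easy to
perform on such modes are the Gaussian ones. They produce only mixtures of
Gaussian states, so anything else has to be paid for with a non-Gaussian resource.
For qubits the same role is played by the Clifford operations, and \textsc{Bravyi}
and \textsc{Kitaev} \cite{BK} showed that the resource need not be perfect: if the
noise is below a threshold, many noisy copies of a magic state can be turned into
one copy of any desired quality. To ask the same question for modes we use the
following class of operations, which is essentially that of \cite{TZ} and \cite{AGPF}.

\begin{definition}\label{def.protocol}
Let $\cR$ be a set of states, each on finitely many modes. A \emph{Gaussian protocol
with resources in $\cR$} starts with no modes and consists of a bounded number of steps.
A step adjoins a state from $\cR$ or a vacuum mode, or applies a Gaussian unitary,
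or discards a mode, or removes a mode by homodyne or heterodyne detection. Each step
may depend measurably on the earlier outcomes and on classical random variables.
At the end one accepts a measurable set of records, of positive probability,
on which a fixed number of modes remains. The \emph{output} is the state of these modes
conditioned on acceptance.
\end{definition}

General Gaussian ancillas, channels and measurements are composed of such steps.
All steps are noiseless, and we impose no limit on the energy, on the squeezing, or
on how small the probability of acceptance may be.

\begin{definition}\label{def.distillable}
A state $\rho$ is \emph{distillable} if some non-Gaussian pure state is a trace norm
limit of outputs of Gaussian protocols with resources in $\{\rho\}$. It is
\emph{universal} if every state on finitely many modes is such a limit.
\end{definition}

Gaussian protocols preserve non-negativity of the Wigner function (\cite{ME},
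\cite{TZ}, \cite{AGPF}), and by the theorem of \textsc{Hudson} (\cite{Hu}, \cite{SC})
a pure state with non-negative Wigner function is Gaussian. Hence the Wigner function
of a distillable state takes a negative value. Is this condition sufficient, or is
there \emph{bound negativity}? For systems of odd finite dimension this question
was raised by \textsc{Veitch, Ferrie, Gross} and \textsc{Emerson} \cite{VFGE}.
For modes there are monotones that limit the rate of a conversion, and protocols that
increase negativity with some probability (\cite{TZ}, \cite{AGPF}). These monotones
grow with the number of copies, so they do not exclude distillation, and as far as
we know the question has remained open.

Without noise the answer is positive. The ingredients of the next statement are
known, and we credit them in Section \ref{sec.one}. We prove it because
the main theorem depends on it.

\begin{theorem}\label{one}
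A state is distillable if and only if it is universal. Every state whose Husimi
function has a zero is universal. In particular, every non-Gaussian pure state is universal.
\end{theorem}

The basic kind of noise for a mode is loss.

\begin{definition}\label{def.lossy}
For $0<\eta\leq 1$ the \emph{loss channel} $\Lambda_\eta$ mixes a mode with the vacuum on a beam
splitter of transmissivity $\eta$ and discards the reflected mode. A state on $m$ modes is
\emph{$\eta$-lossy} if it equals $\Lambda_\eta^{\otimes m}(\sigma)$ for some state $\sigma$.
\end{definition}

Here $\sigma$ may be entangled and may have infinite energy. The simplest example is the
lossy photon
\begin{equation}\label{photon}
\Lambda_\eta(\proj{1})=\eta\proj{1}+(1-\eta)\proj{0},
\end{equation}
whose Wigner function is negative at the origin when $\eta>1/2$. Our main result says that
loss in the resources is inherited by the output.

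\begin{theorem}\label{main}
Let $0<\eta<1$, and let $\rho$ be the $n$-mode output of a Gaussian protocol all of whose
resources are $\eta$-lossy.

{\rm (1)} The state $\rho$ lies in the closed convex hull of the states
$G\Lambda_\eta^{\otimes n}(\sigma)G^*$, where $G$ is a Gaussian unitary and $\sigma$ is a state
on $n$ modes.

{\rm (2)} If $\eta\geq 1/2$, then the Wigner function of $\rho$ is everywhere at least
$(2/\pi)^n(1-2\eta)$, and $\bra{\psi}\rho\ket{\psi}\leq\eta$ for every odd unit vector $\psi$, for
instance for a single photon. Both bounds are attained by the state \eqref{photon} together
with $n-1$ vacuum modes.

{\rm (3)} For every non-Gaussian unit vector $\psi$ there is $\delta>0$, depending only on $\psi$
and $\eta$, such that $\bra{\psi}\rho\ket{\psi}\leq 1-\delta$.

In particular no $\eta$-lossy state is distillable, and for $1/2<\eta<1$ the state \eqref{photon}
has bound negativity.
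\end{theorem}

The closest earlier work known to us is that of \textsc{Berry} and \textsc{Lvovsky} \cite{BL1}, \cite{BL2},
who proved that passive linear optics cannot increase the efficiency of a source. The idea of
measuring a state by the amount of loss that can be factored out of it is taken from them.
They allow arbitrary measurements but no squeezers and no free squeezed ancillas, and their proof
rests on the fact that uniform loss commutes with an interferometer. It does not commute
with a squeezer. One cannot allow both squeezing and arbitrary measurements, since counting
the photons in one half of a two-mode squeezed vacuum heralds a perfect photon in the other half.

The no-go theorems for general Gaussian operations assume that the inputs are Gaussian
(\cite{ESP}, \cite{Fi}, \cite{GC}, \cite{La}), or that the encoding is Gaussian as well as the
decoding (\cite{NFC}, \cite{Vu}). \textsc{H\"anggli} and \textsc{K\"onig} \cite{HK} treat certain
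codes with non-Gaussian ancillas under a bound on the squeezing. In Theorem \ref{main} nothing is assumed
about what happens before the loss.

The theorem concerns the states of the modes themselves. It does not forbid fault-tolerant
computation with qubits encoded in noisy modes (\cite{GKP}, \cite{Ba}, \cite{CRFF}), and it does not decide
the finite-dimensional question of \cite{VFGE}.

The paper is organized as follows.

Section \ref{sec.prelim} fixes the notation and introduces stable families of cones. They reduce the
study of protocols to that of one operation, the projection of a mode onto the vacuum.

In Section \ref{sec.one} we prove Theorem \ref{one}. A zero of the Husimi function is turned into a
single photon, and single photons are turned into arbitrary states.

Section \ref{sec.two} contains the central argument. We allow the lossy modes of a state to be any
canonical linear combinations of creation and annihilation operators. Such a mode $b$ is recognized by an
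equation $(b-\mu e)\Psi=0$ for a purification $\Psi$, in which $e$ is a mode of the environment
(Proposition \ref{recognition}). Projecting one mode onto the vacuum destroys at most one of these equations. The
others survive with a coefficient $\mu$ that can only decrease, which means more loss
(Proposition \ref{projection}).

In Section \ref{sec.parity} we derive numerical bounds from the parity operator.

Section \ref{sec.main} completes the proof of Theorem \ref{main}. There we also show that lossy
resources cannot turn $r$ perfect modes into $r+1$ perfect photons (Theorem \ref{three}), and we
determine which phase-insensitive Gaussian channels destroy distillability.

The appendix contains the proofs of two lemmas that relate protocols to stable families.

\section{Preliminaries}\label{sec.prelim}

\subsection{Fields and Gaussian unitaries}
The standard facts collected here can be found in \cite{Fo} and \cite{We}.
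Let $H_n=L^2(\R^n)$ and $H_0=\C$. We write $a_j$ and $a_j^*$ for the annihilation and creation
operators, $\ket{k}$ for the Fock states, $N=\sum a_j^*a_j$ for the number operator and $\Pi=(-1)^N$ for the parity.
A vector $\psi$ is odd if $\Pi\psi=-\psi$. For $\alpha\in\C^n$ let
$D(\alpha)=\exp\sum(\alpha_ja_j^*-\bar\alpha_ja_j)$. The Wigner and Husimi functions of a positive trace
class operator $\rho$ are
$$W_\rho(\alpha)=(2/\pi)^n\Tr\big(D(\alpha)^*\rho D(\alpha)\Pi\big),\qquad
Q_\rho(\alpha)=\bra{0}D(\alpha)^*\rho D(\alpha)\ket{0}.$$
The function $Q_\rho$ vanishes identically only for $\rho=0$.

A \emph{field} on $H_n$ is a complex linear combination of $1$, the $a_j$ and the $a_j^*$. The commutator of
two fields is a scalar. For a field $b$ and $\Psi\in H_n$ the equation $b\Psi=0$ is understood in the sense
of distributions: $\langle b^*\phi,\Psi\rangle=0$ for all Schwartz functions $\phi$.
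Fields $b_1,\dots,b_k$ form a \emph{canonical system} if $[b_i,b_j]=0$ and $[b_i,b_j^*]=\delta_{ij}$.
A \emph{Gaussian unitary} is a unitary that maps the Schwartz space onto itself and conjugates fields into fields.
The Gaussian unit vectors are the images of the vacuum under Gaussian unitaries. We need three facts.

\begin{enumerate}
\item[(F1)] For every canonical system $b_1,\dots,b_k$ on $H_n$ there is a Gaussian unitary $G$ with
$b_j=Ga_jG^*$ for $j\leq k$.
\item[(F2)] Every Gaussian unitary has the form $G_0D(\alpha)$ with $G_0$ \emph{homogeneous}, that is,
$G_0D(\xi)G_0^*=D(S\xi)$ for a real linear symplectic map $S$ of $\C^n$. Homogeneous Gaussian unitaries commute with $\Pi$.
\item[(F3)] A vector $\Psi\in H_{n+1}$ satisfies $a_{n+1}\Psi=0$ if and only if $\Psi=\Phi\otimes\ket{0}$
with $\Phi\in H_n$.
\end{enumerate}

Throughout, $P=1\otimes\bra{0}:H_{n+1}\to H_n$ denotes the projection of the last mode onto the vacuum.

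\subsection{The Bargmann representation}
We identify $\ket{k}$ with the monomial $z^k/\sqrt{k!}$. A unit vector of $H_n$ then becomes an entire function $F$ on $\C^n$ with
$|F(z)|\leq e^{|z|^2/2}$, whose Husimi function is $|F(\bar\alpha)|^2e^{-|\alpha|^2}$. The vector is Gaussian if and only if $F$ is the
exponential of a polynomial of degree at most two. We have $a_j=\partial/\partial z_j$ and $a_j^*=z_j$. The operator
$D(\alpha)$ translates $F$ by $\bar\alpha$ and multiplies it by a function without zeros. The \emph{passive} Gaussian
unitaries are the substitutions $F\mapsto F\circ u$ with $u\in U(n)$. Adjoining a vacuum mode adds a dummy variable, and $P$ sets $z_{n+1}=0$.
Up to a non-zero factor, projection of the last mode onto $D(\alpha)\ket{0}$ sets $z_{n+1}=\bar\alpha$.

\subsection{Loss}
Let $a$ and $e$ be the annihilation operators of the two factors of $H_1\otimes H_1$. Let $B_\eta$ be the passive unitary with
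\begin{equation}\label{splitter}
B_\eta aB_\eta^*=\sqrt{\eta}\,a+\sqrt{1-\eta}\,e,\qquad
B_\eta eB_\eta^*=\sqrt{\eta}\,e-\sqrt{1-\eta}\,a.
\end{equation}
The isometry $V_\eta\phi=B_\eta(\phi\otimes\ket{0})$ sends $F(z)$ to $F(\sqrt\eta\,z+\sqrt{1-\eta}\,w)$, and
$\Lambda_\eta(\sigma)$ is the marginal of $V_\eta\sigma V_\eta^*$ on the first factor. One has
\begin{equation}\label{semigroup}
\begin{gathered}
\Lambda_\eta\Lambda_{\eta'}=\Lambda_{\eta\eta'},\qquad \Lambda_\eta(\proj{0})=\proj{0},\\
\Lambda_\eta\big(D(\alpha)\sigma D(\alpha)^*\big)=D(\sqrt\eta\,\alpha)\Lambda_\eta(\sigma)D(\sqrt\eta\,\alpha)^*.
\end{gathered}
\end{equation}
Since $V_\eta$ preserves degrees, the binomial formula gives
\begin{equation}\label{dual}
V_\eta^*(t^N\otimes 1)V_\eta=(1-\eta+\eta t)^N\qquad(-1\leq t\leq 1),
\end{equation}
where $0^N=\proj{0}$.

\begin{definition}\label{def.stable}
Let $\cC=(\cC_n)_{n\geq0}$, where $\cC_n$ is a trace norm closed convex cone of positive trace class operators on $H_n$ and
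$\cC_0=[0,\infty)$. We call $\cC$ a \emph{stable family} if it is preserved by the maps
$$\rho\mapsto\rho\otimes\proj{0},\qquad \rho\mapsto G\rho G^*,\qquad \rho\mapsto P\rho P^*,$$
where $G$ runs over the Gaussian unitaries. We say that a vector $\psi$ belongs to $\cC$ if $\proj{\psi}$ does.
\end{definition}

Permutations of modes are Gaussian unitaries. Hence a stable family is preserved when any group of modes is projected onto any
Gaussian vector. The next two lemmas are proved in the appendix.

\begin{lemma}\label{upper}
Let $\cC$ be a stable family which is preserved by tensoring with each state of $\cR$. Then $\cC$ contains the output of every Gaussian protocol
with resources in $\cR$. The same holds if the protocol starts from a state in $\cC$ instead of starting with no modes.
\end{lemma}

\begin{lemma}\label{lower}
For a state $\rho$ let $\cO_n(\rho)$ be the closure of the set of non-negative multiples of $n$-mode outputs of Gaussian protocols with
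resources in $\{\rho\}$. Then $\cO(\rho)$ is a stable family which contains $\rho$ and is closed under tensor products.
\end{lemma}

\section{The proof of Theorem \ref{one}}\label{sec.one}

The first lemma is the main step of Hudson's theorem (\cite{Hu}, \cite{SC}). See \cite{CMG} for a systematic use of these zeros.

\begin{lemma}\label{hudson}
The Husimi function of a non-Gaussian pure state has a zero.
\end{lemma}

\begin{proof}
Otherwise its Bargmann function is $e^h$ with $h$ entire and $\operatorname{Re}h\leq|z|^2/2$. By the Borel--Carath\'eodory inequality, applied on
each line through the origin, $h$ is a polynomial of degree at most two. Then the state is Gaussian.
\end{proof}

The second lemma uses the operation known as noiseless attenuation \cite{Mi}.

\begin{lemma}\label{attenuation}
Let $\cC$ be a stable family and $0\neq\rho\in\cC_1$. If $k$ is the least integer with $\bra{k}\rho\ket{k}>0$, then $\ket{k}$ belongs to $\cC$.
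\end{lemma}

\begin{proof}
For $0<t<1$ we have $PV_{t^2}=t^N$, so $t^{N-k}\rho\,t^{N-k}\in\cC_1$. Since $\rho$ is positive, it is supported on the closed span of the $\ket{j}$
with $j\geq k$. On this subspace $t^{N-k}$ tends in norm to $\proj{k}$ as $t\to0$. It remains to use that $\cC_1$ is closed.
\end{proof}

\begin{proposition}\label{zero}
If a stable family $\cC$ contains a state whose Husimi function has a zero, then $\ket{1}$ belongs to $\cC$.
\end{proposition}

\begin{proof}
Let $\rho\in\cC_n$ be this state. After a displacement and a passive unitary, $Q_\rho$ vanishes at the origin but not at some other point of the
first coordinate axis. Project the last $n-1$ modes onto the vacuum. The result is a non-zero $\rho'\in\cC_1$ with $\bra{0}\rho'\ket{0}=0$. By
Lemma \ref{attenuation} some $\ket{k}$ with $k\geq1$ belongs to $\cC$.

Choose $c,s>0$ with $c^2-s^2=1$ and a Gaussian unitary $G$ with $GaG^*=ca-sa^*$. Then $G\ket{0}$ is a multiple of $g(z)=\exp(sz^2/(2c))$, and $G\ket{k}$ is
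a multiple of
$$\Big(cz-s\frac{d}{dz}\Big)^kg=g\cdot\Big(\frac zc-s\frac d{dz}\Big)^k1=(s/c)^{k/2}\,g\cdot{\rm He}_k\big(z/\sqrt{sc}\big),$$
where ${\rm He}_k(y)=(y-d/dy)^k1$ is the Hermite polynomial. Its $k$ zeros are simple. After a displacement we obtain a vector in $\cC$ whose
Bargmann function has a simple zero at the origin. Apply Lemma \ref{attenuation} again.
\end{proof}

The preparation of a one-mode state from the linear factors of its Bargmann function goes back to \cite{Da}. Sums of powers of linear forms
are used for several modes in \cite{Ar}.

\begin{proposition}\label{everything}
Let $\cC$ be a stable family which is closed under tensor products and contains $\ket{1}$. Then $\cC$ contains every state.
\end{proposition}

\begin{proof}
Polynomials are dense in $H_n$ and the cones are closed and convex, so it is enough to show that every polynomial belongs to $\cC$.

By adjoining vacuum modes to $\ket{1}$ and applying passive unitaries we get every linear form in $n+1$ variables. Setting $z_{n+1}=1$ we get every
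affine function $\ell$ on $\C^n$. Given affine functions $\ell_1,\dots,\ell_m$, the tensor product $\prod_i\ell_i(\sqrt m\,z^{(i)})$ belongs to $\cC$.
The map $z\mapsto(z,\dots,z)/\sqrt m$ is a linear isometry of $\C^n$ into $\C^{mn}$, so composition with it is a passive unitary followed by
projections onto the vacuum. Hence $\ell_1\cdots\ell_m$ belongs to $\cC$.

Let $F$ be a polynomial of degree at most $d$, where $d\geq1$. The $d$-th powers of affine functions span the space of such polynomials, so we can write
$F=\ell_1^d+\dots+\ell_m^d$. Put $k=d(m-1)$. The polynomial
$$v^k\prod_{i=1}^m\big(w^d+\ell_i(z)^d\big)$$
in $(z,w,v)$ is a product of affine functions and therefore belongs to $\cC$. Project the modes $w,v$ onto the Gaussian vector proportional to
$e^{wv/2}=\sum_j2^{-j}\ket{j}\otimes\ket{j}$. This gives a non-zero multiple of the coefficient of $w^kv^k$, and that coefficient is $F$.
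\end{proof}

\subsection{Proof of Theorem \ref{one}}
Suppose that $Q_\rho$ has a zero or that $\rho$ is distillable. In both cases $\cO(\rho)$ contains a state whose Husimi function has a zero, in the second case by
Lemma \ref{hudson}. By Lemma \ref{lower} and Propositions \ref{zero} and \ref{everything}, $\rho$ is universal. A universal state is distillable by definition.
The last assertion follows from Lemma \ref{hudson}. \qed

\medskip
\textsc{Lloyd} and \textsc{Braunstein} \cite{LB} argued that any one non-linear polynomial Hamiltonian makes the Gaussian gates universal; see \cite{CJMM} and \cite{ABC}
for the related rigorous questions. If Gaussian measurements are available, then for the preparation of states one needs neither regularity of the gate nor its inverse.

\begin{corollary}\label{gates}
Let $U$ be any non-Gaussian unitary on $H_n$. Then every state is a limit of outputs of Gaussian protocols which have no resources but may also apply $U$.
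\end{corollary}

\begin{proof}
Let $\Phi\in H_n\otimes H_n$ be the Gaussian unit vector proportional to $\sum_k2^{-|k|}\ket{k}\otimes\ket{k}$. By Theorem \ref{one} it suffices to show that
$\Psi=(U\otimes1)\Phi$ is not Gaussian. Up to Gaussian unitaries on the two factors, a Gaussian vector in $H_n\otimes H_n$ is a product of two-mode
squeezed vacua, whose parameters are determined by either marginal \cite{BR}. The second marginals of $\Psi$ and $\Phi$ are the same multiple of $4^{-N}$.
So if $\Psi$ is Gaussian, then $\Psi=(G\otimes G')\Phi$ for Gaussian unitaries $G,G'$, and $G'$ commutes with $N$. Thus $G'$ is passive up to a phase, and so is
its transpose $G''$ in the Fock basis. Since $(1\otimes G')\Phi=(G''\otimes1)\Phi$, the operator $(U-GG'')\otimes1$ annihilates $\Phi$. Hence $U=GG''$, a contradiction.
\end{proof}

\section{Two facts about lossy modes}\label{sec.two}

\begin{notation}
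In this section and the next one $0<\eta<1$ is fixed, and $\mu=\sqrt{\eta/(1-\eta)}$. Note that $\mu$ increases with $\eta$. By \eqref{splitter},
\begin{equation}\label{mu}
B_\eta eB_\eta^*=-\sqrt{1-\eta}\,(a-\mu e).
\end{equation}
\end{notation}

\begin{definition}\label{def.modes}
Let $0\leq k\leq n$. An operator $\rho$ on $H_n$ \emph{has $k$ lossy modes} if
\begin{equation}\label{form}
\rho=G\,(\Lambda_\eta^{\otimes k}\otimes\id)(\sigma)\,G^*
\end{equation}
for a Gaussian unitary $G$ and a positive trace class operator $\sigma$ on $H_n$.
\end{definition}

An operator with $k$ lossy modes also has any smaller number of them.

\begin{proposition}\label{recognition}
Let $\Psi\in H_n\otimes H_m$. Let $b_1,\dots,b_k$ and $e_1,\dots,e_k$ be canonical systems on $H_n$ and on $H_m$ respectively. Suppose that
$$(b_j-\mu_je_j)\Psi=0,\qquad 0<\mu_j\leq\mu\qquad(j=1,\dots,k).$$
Then the marginal of $\proj{\Psi}$ on $H_n$ has $k$ lossy modes.
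\end{proposition}

\begin{proof}
A unitary on $H_m$ does not change the marginal, and a Gaussian unitary on $H_n$ does not affect the conclusion. By (F1) we may therefore assume that the
$b_j$ and the $e_j$ are the first $k$ annihilation operators of the two factors. Put $\eta_j=\mu_j^2/(1+\mu_j^2)$, so that $0<\eta_j\leq\eta$. Let $B$ be the product of
the beam splitters $B_{\eta_j}$ acting on the pairs $(b_j,e_j)$. By \eqref{mu} we have $e_jB^*\Psi=0$ for all $j\leq k$. By (F3), $B^*\Psi$ is the tensor product of the
vacuum of these $k$ modes with a vector $\Phi\in H_n\otimes H_{m-k}$. If $\sigma_0$ is the marginal of $\proj{\Phi}$ on $H_n$, then the marginal of $\proj{\Psi}$ is
$$(\Lambda_{\eta_1}\otimes\dots\otimes\Lambda_{\eta_k}\otimes\id)(\sigma_0).$$
This has the form \eqref{form} because $\Lambda_{\eta_j}=\Lambda_\eta\Lambda_{\eta_j/\eta}$.
\end{proof}

\begin{proposition}\label{projection}
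Let $\rho$ be an operator on $H_{n+1}$ of the form \eqref{form}, with $k\geq1$ and $\sigma=\proj{\phi}$. Then $P\rho P^*$ has $k-1$ lossy modes.
\end{proposition}

\begin{proof}
Apply $V_\eta$ to each of the first $k$ modes of $\phi$, and then apply $G$. This gives a vector $\Psi\in H_{n+1}\otimes H_k$ with marginal $\rho$. Let $e_1,\dots,e_k$ be
the annihilation operators of $H_k$. For $u\in\C^k$ put
$$b(u)=\sum_{j=1}^ku_j\,Ga_jG^*,\qquad e(u)=\sum_{j=1}^ku_je_j.$$
By \eqref{mu},
\begin{equation}\label{equations}
\big(b(u)-\mu e(u)\big)\Psi=0\qquad\text{for all }u\in\C^k.
\end{equation}
Separate the last mode of $H_{n+1}$ by writing
$$b(u)=f(u)+\lambda(u)\,a_{n+1}+\gamma(u)\,a_{n+1}^*,$$
where $f(u)$ is a field on $H_n$ and $\lambda,\gamma$ are linear functionals on $\C^k$. Choose a subspace $E\subset\Ker\lambda$ of dimension $k-1$. Put
$\Psi'=(P\otimes1)\Psi\in H_n\otimes H_k$. The marginal of $\proj{\Psi'}$ is $P\rho P^*$.

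For $u\in E$ we have $b(u)^*=f(u)^*+\overline{\gamma(u)}\,a_{n+1}$, and $a_{n+1}$ annihilates the vacuum. Test \eqref{equations} against the product of a Schwartz
function in $H_n\otimes H_k$ with the vacuum of the mode $n+1$. This gives
\begin{equation}\label{survive}
\big(f(u)-\mu e(u)\big)\Psi'=0\qquad\text{for all }u\in E.
\end{equation}

It remains to normalize the fields $f(u)$. For $u,v\in E$ the relations $[b(u),b(v)]=0$ and $[b(u),b(v)^*]=\sum u_j\bar v_j$, together with $[a_{n+1}^*,a_{n+1}]=-1$, give
\begin{equation}\label{gain}
[f(u),f(v)]=0,\qquad[f(u),f(v)^*]=\sum_{j=1}^ku_j\bar v_j+\gamma(u)\overline{\gamma(v)}.
\end{equation}
Choose an orthonormal basis $u^1,\dots,u^{k-1}$ of $E$ such that $\gamma(u^j)=0$ for $j\geq2$, and put $\beta_j=(1+|\gamma(u^j)|^2)^{1/2}$. By \eqref{gain} the fields
$b_j'=f(u^j)/\beta_j$ form a canonical system on $H_n$. The fields $e_j'=e(u^j)$ form a canonical system on $H_k$. By \eqref{survive},
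$$\big(b_j'-(\mu/\beta_j)\,e_j'\big)\Psi'=0\qquad(j=1,\dots,k-1).$$
Since $\beta_j\geq1$, Proposition \ref{recognition} applies.
\end{proof}

\begin{remark}
Everything depends on the sign of the last term in \eqref{gain}. It reflects a familiar property of Gaussian operators, which underlies the oscillator semigroup of \textsc{Howe}
\cite{Ho}: they change the indefinite form $[b,b^*]$ in one direction only. If $G$ is passive, then $\gamma=0$, and we are in the setting of \cite{BL1}.
\end{remark}

\begin{definition}
For $r\geq0$ let $\cK^r_n$ be the closed convex cone generated by the operators on $H_n$ that have $\max(n-r,0)$ lossy modes.
\end{definition}

Thus $r$ bounds the number of modes that are allowed to be perfect. For $n\leq r$ the cone $\cK_n^r$ contains all states.

\begin{corollary}\label{stable}
For every $r$ the family $\cK^r$ is stable and is preserved by tensoring with $\eta$-lossy states.
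\end{corollary}

\begin{proof}
All the maps involved are linear and continuous, so it suffices to apply them to generators. By the spectral theorem we may take generators \eqref{form} with $\sigma$ of rank
one. Gaussian unitaries preserve the form \eqref{form}. Tensoring with an $\eta$-lossy state on $m$ modes increases both $n$ and $k$ by $m$, after a permutation of the modes.
This includes the vacuum, by \eqref{semigroup}. Finally, $P$ maps $\cK_{n+1}^r$ into $\cK^r_n$. This is trivial for $n\leq r$, and for $n>r$ it is
Proposition \ref{projection} with $k=n+1-r$.
\end{proof}

\section{Parity}\label{sec.parity}

By (F2) and \eqref{semigroup} a displacement in \eqref{form} can be absorbed into $\sigma$. We therefore assume in this section that $G$ is homogeneous. Then $G$ commutes with
$\Pi$, and \eqref{dual} with $t=-1$ gives
\begin{equation}\label{parity}
\Tr(\rho\Pi)=\Tr\big(\sigma\,((1-2\eta)^{N'}\otimes\Pi'')\big),
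\end{equation}
where $N'$ is the number operator of the first $k$ modes and $\Pi''$ is the parity of the others. The right side does not involve $G$.

\begin{proposition}\label{depth}
Let $\eta\geq1/2$, and let $\rho$ be a state in $\cK_n^0$. Then $W_\rho\geq(2/\pi)^n(1-2\eta)$, and $\bra{\psi}\rho\ket{\psi}\leq\eta$ for every odd unit vector $\psi$.
\end{proposition}

\begin{proof}
Since $-1<1-2\eta\leq0$, we have $(1-2\eta)^j\geq1-2\eta$ for all $j\geq0$. By \eqref{parity} with $k=n$, the inequality $\Tr(\rho\Pi)\geq(1-2\eta)\Tr\rho$ holds for the generators of
$\cK_n^0$, and hence on the whole cone. The cone is invariant under displacements, which gives the first claim. The second follows from $\proj{\psi}\leq(1-\Pi)/2$.
\end{proof}

When only one mode is lossy we also need to know that a product of single photons is far from the vacuum in every mode.

\begin{lemma}\label{overlap}
Let $\psi=\ket{1}^{\otimes n}$, let $G$ be a homogeneous Gaussian unitary on $H_n$, and let $T=G(\proj{0}\otimes1)G^*$, where $\proj{0}$ acts on the first mode. Then $\|T\psi\|\leq0.982$.
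\end{lemma}

\begin{proof}
Let $\omega$ be the marginal of $G^*\psi$ on the first mode. Then $q=\|T\psi\|^2$ equals $\bra{0}\omega\ket{0}$. By (F2) there is a real linear map $S:\C\to\C^n$ which preserves the
symplectic form and satisfies $\Tr(\omega D(\zeta))=\bra{\psi}D(S\zeta)\ket{\psi}$. In particular $|S(1)|\,|S(i)|\geq1$. So there is $\zeta$ with $|\zeta|\leq1$ for which $\xi=S\zeta$ has norm one. Then
$$\Tr(\omega D(\zeta))=e^{-1/2}\prod_{j=1}^n(1-|\xi_j|^2)\leq e^{-3/2},\qquad\bra{0}D(\zeta)\ket{0}=e^{-|\zeta|^2/2}\geq e^{-1/2}.$$
The standard inequality between trace distance and fidelity now gives
$$0.38<e^{-1/2}-e^{-3/2}\leq\big\|\omega-\proj{0}\big\|_1\leq2\sqrt{1-q}.$$
Hence $1-q>0.036$ and $\sqrt q\leq1-(1-q)/2<0.982$.
\end{proof}

\begin{proposition}\label{onemore}
Let $\eta\geq1/2$, $n\geq1$ and $\psi=\ket{1}^{\otimes n}$. Every state $\rho\in\cK_n^{n-1}$ satisfies $\bra{\psi}\rho\ket{\psi}\leq1-(1-\eta)/100$.
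\end{proposition}

\begin{proof}
We may assume that $\rho$ has the form \eqref{form} with $k=1$. Put $\bra{\psi}\rho\ket{\psi}=1-\epsilon$ and $p=\Tr(\sigma(\proj{0}\otimes1))$. Since $\psi$ is an eigenvector of $\Pi$, we have
$|\Tr(\rho\Pi)|\geq1-2\epsilon$. On the other hand, by \eqref{parity},
$$|\Tr(\rho\Pi)|\leq p+(2\eta-1)(1-p)=1-2(1-\eta)(1-p).$$
Thus $p\geq1-\epsilon/(1-\eta)$. Let $T$ be as in Lemma \ref{overlap}. Formula \eqref{dual} with $t=0$ shows that $\Tr(\rho T)\geq p$. The sum of the orthogonal projections $T$ and $\proj{\psi}$ has norm at
most $1+\|T\psi\|$, so
$$(1-\epsilon)+\Big(1-\frac{\epsilon}{1-\eta}\Big)\leq1.982.$$
It follows that $\epsilon\geq0.018\,(1-\eta)/(2-\eta)\geq0.012\,(1-\eta)$.
\end{proof}

\section{Main Theorem}\label{sec.main}

\subsection{Proof of Theorem \ref{main}}
By Corollary \ref{stable} and Lemma \ref{upper} the output $\rho$ lies in $\cK_n^0$. This is (1). The bounds in (2) are given by Proposition \ref{depth}. The state \eqref{photon} has
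parity $1-2\eta$ and fidelity $\eta$ with $\ket{1}$, so they are attained.

For (3) we may assume that $\eta\geq1/2$, because by \eqref{semigroup} an $\eta$-lossy state is $\eta'$-lossy for every $\eta'\geq\eta$. Suppose that there is no such $\delta$. Then there are
states $\rho_i\in\cK_n^0$ with $\bra{\psi}\rho_i\ket{\psi}\to1$. They converge to $\proj{\psi}$ in trace norm, so $\psi$ belongs to the stable family $\cK^0$. By Lemma \ref{hudson} and
Proposition \ref{zero} so does $\ket{1}$. This contradicts Proposition \ref{depth}. \qed

\medskip
A limited supply of perfect modes does not remove the obstruction.

\begin{theorem}\label{three}
Let $1/2\leq\eta<1$. Suppose that a Gaussian protocol with $\eta$-lossy resources starts from an arbitrary state on $r$ modes and has an output on $r+1$ modes. Then the fidelity of
the output with $\ket{1}^{\otimes(r+1)}$ is at most $1-(1-\eta)/100$.
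\end{theorem}

\begin{proof}
The initial state lies in $\cK_r^r$. By Corollary \ref{stable} and Lemma \ref{upper} the output lies in $\cK_{r+1}^r$. Apply Proposition \ref{onemore}.
\end{proof}

Adjoining one lossy photon to $r$ perfect ones gives fidelity $\eta$, so only the constant $100$ can be improved.

\begin{corollary}\label{decoder}
Let $1/2\leq\eta<1$. Encode one mode into finitely many modes by an arbitrary channel, and send each of them through $\Lambda_\eta$. Decode by a Gaussian protocol, which may use any
$\eta$-lossy ancillas. Then the input $\ket{1}$ is recovered with fidelity at most $\eta$, which is the fidelity obtained without coding.
\end{corollary}

\begin{proof}
The state received by the decoder is $\eta$-lossy, so Theorem \ref{main} (2) applies.
\end{proof}

The next statement shows that bound negativity is common.

\begin{corollary}\label{dense}
{\rm (1)} Every state whose Wigner function takes a negative value is a trace norm limit of non-distillable states with the same property.

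{\rm (2)} Let $H_n^{\leq d}$ be the space of vectors with at most $d$ photons. A state whose range is exactly $H_n^{\leq d}$ is not distillable.
\end{corollary}

\begin{proof}
The states $\Lambda_\eta^{\otimes n}(\rho)$ tend to $\rho$ as $\eta\to1$, and $W_\rho(\alpha)$ depends continuously on $\rho$. This gives (1). The map $\Lambda_\eta^{\otimes n}$ preserves the finite-dimensional
space of Hermitian operators on $H_n^{\leq d}$ and tends there to the identity. For $\eta$ close to $1$ it is therefore invertible on this space, and the preimage of a given positive definite
state is positive definite. So the state in (2) is $\eta$-lossy for some $\eta<1$.
\end{proof}

\begin{remark}
The universal states are dense too. Indeed, compress a given state to the orthogonal complement of $D(\alpha)\ket{0}$ and normalize. The result is universal by Theorem \ref{one},
and it tends to the given state as $\alpha\to\infty$. We do not have a criterion that decides distillability for every mixed state.
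\end{remark}

We finish with other kinds of Gaussian noise. Let $\chi_\rho(\xi)=\Tr(\rho D(\xi))$. For $\tau>0$ the formula
$$\chi_{\Gamma_{\tau,y}(\rho)}(\xi)=\chi_\rho(\sqrt\tau\,\xi)\,e^{-y|\xi|^2/2}$$
defines a channel $\Gamma_{\tau,y}$ on one mode exactly when $y\geq|1-\tau|$ (see \cite{We}). These are the phase-insensitive Gaussian channels. They include $\Lambda_\eta=\Gamma_{\eta,1-\eta}$,
thermal loss and additive noise. The channels with $y=\tau-1$ are the identity and the quantum-limited amplifiers.

\begin{corollary}\label{channels}
If $y>\tau-1$, then $\Gamma_{\tau,y}(\rho)$ is not distillable for any state $\rho$. If $y=\tau-1$, then it is universal for every non-Gaussian pure state $\rho$.
\end{corollary}

\begin{proof}
In the first case choose $0<\eta<1$ with $\eta\geq(1+\tau-y)/2$. Together with $y\geq1-\tau$ this gives $y-1+\eta\geq|\eta-\tau|$. So $\tau'=\tau/\eta$ and $y'=(y-1+\eta)/\eta$ define a channel,
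and $\Gamma_{\tau,y}=\Lambda_\eta\Gamma_{\tau',y'}$. Apply Theorem \ref{main}.

The Husimi function is, up to a constant, the Fourier transform of $\chi_\rho(\xi)e^{-|\xi|^2/2}$. In the second case the channel therefore replaces $Q_\rho(\alpha)$ by $\tau^{-1}Q_\rho(\alpha/\sqrt\tau)$.
This function has a zero by Lemma \ref{hudson}, and Theorem \ref{one} applies.
\end{proof}

\section{Appendix: Protocols and stable families}

For $\rho$ on $H_{n+1}$ and a vector $g\in H_1$ write $\rho[g]=(1\otimes\bra{g})\rho(1\otimes\ket{g})$. All integrals below are Bochner integrals in the trace class.
A closed convex cone contains the integral of every integrable function with values in it.

\subsection{Proof of Lemma \ref{upper}}
We show by induction on the number of steps that, for almost every record, the conditional state lies in $\cC$. The output is a normalized integral of conditional states, so it then lies in
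$\cC$ as well. Adjoining a state and applying a Gaussian unitary preserve $\cC$ by assumption. For the other steps let $\rho\in\cC_{n+1}$, and assume that the step concerns the last mode.

Heterodyne detection with outcome $\alpha$ leaves a multiple of $\rho[D(\alpha)\ket{0}]$, which lies in $\cC_n$. Discarding the mode leaves $\pi^{-1}\int\rho[D(\alpha)\ket{0}]\,d^2\alpha$, which lies in $\cC_n$ too.

For homodyne detection we may assume, after a Gaussian unitary, that the position is measured. Write $\rho=\sum_i\proj{\phi_i}$ with $\phi_i\in L^2(\R;H_n)$. The outcome $x$ leaves a multiple of
$\rho_x=\sum_i\proj{\phi_i(x)}$, and $x\mapsto\rho_x$ is integrable. Let $h$ be the density of a centered normal distribution. The functions $g_{y,p}(x)=e^{ipx}h(x-y)^{1/2}$ are Gaussian unit vectors, and by Plancherel's theorem
$$\int h(x-y)\,\rho_x\,dx=\frac1{2\pi}\int\rho[g_{y,p}]\,dp\ \in\ \cC_n.$$
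As the variance of $h$ tends to zero, the left side, as a function of $y$, converges in $L^1$ to $\rho_y$. A subsequence converges almost everywhere. Hence $\rho_y\in\cC_n$ for almost every $y$. \qed

\subsection{Proof of Lemma \ref{lower}}
The state $\rho$ and the vacuum are outputs. Running two protocols side by side gives the tensor product of their outputs. Choosing one of two protocols at random, with suitable probabilities,
gives any convex combination of their outputs. A Gaussian unitary can be appended to any protocol.

Let $\omega$ be an output with $P\omega P^*\neq0$. Append a heterodyne detection of the last mode and accept only the outcomes with $|\alpha|<s$. The function $\alpha\mapsto\omega[D(\alpha)\ket{0}]$ is continuous in
trace norm and equals $P\omega P^*$ at the origin. So the probability of acceptance is positive, and as $s\to0$ the new output tends to the normalization of $P\omega P^*$.

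All these operations are continuous, so the corresponding properties pass to the closure $\cO(\rho)$. \qed

\end{document}
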